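# On $osp(2|2n)$ conformal field theories at admissible level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which primary fields of the current superalgebras $osp(2|2n)^{(1)}_k$ and $osp(2|2n)^{(2)}_k$ decouple from the null fields of the vacuum sector. We treat every rank $n$ and every level $k=-n+p/q$ with $p\ge n$ for odd $q$ and $p\ge 2n-1$ for even $q$. The twisted sector has finitely many highest weight primaries. We list them, give their dimensions and characters, and prove complete reducibility in category $\mathcal O$. For $osp(2|2)^{(2)}_k$ the classification covers every $k\neq-1$, and the highest weight primaries are built from free fields. In the untwisted sector we extend recent results of Gorelik and Kac on the null ideal and the highest weight modules to even $q$.

## 1 Introduction

Current superalgebras enter condensed matter physics through the supersymmetric treatment of Gaussian disorder [1]. The basic example is $osp(2|2)$, which has zero central charge and appears for Dirac fermions in random potentials [2, 3]. This algebra has an outer automorphism $\sigma$ reversing the $so(2)$ charge. Fields around which the currents have monodromy $\sigma$ form representations of the twisted algebra $osp(2|2)^{(2)}$.

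Ding, Gould, Mewton and Zhang [4] gave free field realizations, screening currents and primary fields for $osp(2|2)^{(1)}_k$ and $osp(2|2)^{(2)}_k$ at general level. Untwisted realizations were also found in [5–7], and now exist for all basic superalgebras [8]. Two questions remain after [4]. First, at rational level the vacuum sector can contain null fields, and only some primaries decouple from them. We call these *allowed*. Second, the multiplets that [4] attaches to the twisted algebra have integer poles with all currents. They are atypical untwisted multiplets written in an eigenbasis of $\sigma$, which is why their dimensions all vanish. Fields that create a branch cut do not appear there.

The first question has been much studied in the untwisted sector. At admissible level it was answered for $sl(2)$ by Adamović and Milas [9], for all simple Lie algebras by Arakawa [10], and for $osp(1|2n)$ by Gorelik and Serganova [11]. Gorelik and Kac [12] recently treated the remaining basic superalgebras other than $D(2|1;a)$. They showed that the null ideal is generated by that of an even subalgebra, and proved an analogue of Arakawa's theorem. For $osp(2|2n)$ with $n\ge2$, the levels admissible in their sense have odd denominator. Creutzig, Fasquel, Genra and Ridout [13] listed all irreducible untwisted weight modules of $osp(2|2)$ at admissible level, and Li and Wang [14] classified ordinary modules at boundary levels. For outer twists, the closest work we know is Kanade's treatment of the Lie algebra $A^{(2)}_{2l}$ at one level [15].

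Our aim is to classify the allowed primaries of $osp(2|2n)$ in both sectors and for both parities of the denominator. To our knowledge the twisted classification (Theorems 2 and 3) is new, already for $osp(2|2)$. The untwisted classification (Theorem 1) is new for even denominators and $n\ge2$, apart from what free fields give at $k=-\frac12$. At the other levels Theorem 1 is an explicit form of results of [12]. The idea of testing modules by the antisymmetry of their characters comes from [11]. Where [11, 12] use Enright functors, we use a cancellation argument that works equally with and without the twist.

Section 2 fixes notation and states the results we quote. Section 3 constructs the twisted primaries of $osp(2|2)$ from free fields. Section 4 contains the classification, and section 5 our conclusions.

## 2 Notations

### 2.1 The untwisted superalgebra $osp(2|2n)^{(1)}$

Let $\mathfrak g=osp(2|2n)$, with even part $so(2)\oplus\mathfrak s$, where $\mathfrak s=sp(2n)$. Weights are written in an orthogonal basis with $(\epsilon_i,\epsilon_i)=\frac12$ and $(\zeta,\zeta)=-\frac12$, completed by null vectors with $(\Lambda_0,\delta)=1$. We put $\kappa=k+n$ and $\alpha^\vee=2\alpha/(\alpha,\alpha)$. For $n=1$ the level $k$ is that of [4].

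The even real roots are those of $\mathfrak s^{(1)}$, namely $\pm\epsilon_i\pm\epsilon_j+m\delta$ ($i\neq j$) and $\pm2\epsilon_i+m\delta$, with the usual positivity. The Weyl vector of $\mathfrak s^{(1)}$ is $\rho_{\mathfrak s}=(n+1)\Lambda_0+\sum_i(n-i+1)\epsilon_i$.

The odd roots are $\pm(\zeta+\omega)$, with $\omega$ in the set $\Omega=\{\pm\epsilon_i+m\delta\}$. We order $\Omega$ by

$$\cdots>\delta-\epsilon_1>\epsilon_1>\cdots>\epsilon_n>-\epsilon_n>\cdots>-\epsilon_1>\epsilon_1-\delta>\cdots .$$

Each $\omega_*\in\Omega$ defines a basis $B(\omega_*)$ of simple roots. Its positive odd roots are $\zeta+\omega$ for $\omega>\omega_*$ and $-\zeta-\omega$ for $\omega\le\omega_*$. The reference basis $B(-\epsilon_n)$ consists of $\delta-2\epsilon_1$, $\epsilon_i-\epsilon_{i+1}$ and $\epsilon_n\pm\zeta$, and has

$$\rho=n\Lambda_0+\sum_i(n-i)\epsilon_i. \tag{2.1}$$

For $n=1$ this is the non-standard basis of [4].

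We label Verma modules $M(\xi)$ and their irreducible quotients $L(\xi)$ by the *shifted* highest weight $\xi=\lambda+\rho$. Modules are counted up to parity reversal and shifts by $\delta$. Raising $\omega_*$ by one step, to $\omega$, is the odd reflection in $\eta=\zeta+\omega$. The label of a given irreducible module then changes by

$$\xi\mapsto\xi+\eta\ \text{ if }(\xi,\eta)=0,\qquad \xi\mapsto\xi\ \text{ otherwise}. \tag{2.2}$$

### 2.2 The twisted superalgebra $osp(2|2n)^{(2)}$

Let $\sigma$ be conjugation by a reflection in $O(2)$. It fixes $\mathfrak s$ pointwise. Its eigenspaces are $\mathfrak g_0=osp(1|2n)$ and a $\mathfrak g_0$-module $\mathfrak g_1$ of superdimension $1-2n$. In $\mathfrak g^{(2)}$ the $\mathfrak g_0$ currents have integer modes and the $\mathfrak g_1$ currents have modes in $\mathbb Z+\frac12$.

The even real roots are again those of $\mathfrak s^{(1)}$. The odd roots are $\pm\epsilon_i+\frac m2\delta$, the halves of the long roots. None is isotropic, and $\mathfrak g^{(2)}$ is the Kac–Moody superalgebra $C(n+1)^{(2)}$ [16]. Its simple roots are $\frac12\delta-\epsilon_1$, $\epsilon_i-\epsilon_{i+1}$ and $\epsilon_n$, and

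$$\rho=n\Lambda_0+\sum_i\left(n-i+\tfrac12\right)\epsilon_i. \tag{2.3}$$

A twisted primary is a state killed by all positive modes. A multiplet of primaries with $\mathfrak g_0$ highest weight $\mu=\sum\mu_i\epsilon_i$ has conformal dimension

$$\Delta_\mu=\frac1{4\kappa}\sum_i\mu_i(\mu_i+2n-2i+1)-\frac{(2n-1)k}{16\kappa}. \tag{2.4}$$

This is the twisted Sugawara formula. The first term comes from the Casimir of $\mathfrak g_0$. The second equals $k\,\mathrm{sdim}\,\mathfrak g_1/16\kappa$. It comes from the factor $\frac12(\sqrt{z/w}+\sqrt{w/z})=1+(z-w)^2/8w^2+\cdots$ multiplying the double pole of two $\mathfrak g_1$ currents.

### 2.3 Levels and integral roots

Let $V^k(\mathfrak g)$ be the universal affine vertex algebra and $L_k(\mathfrak g)$ its simple quotient. Restricted modules of level $k$ over $\mathfrak g^{(1)}$ and $\mathfrak g^{(2)}$ are the untwisted and $\sigma$-twisted $V^k(\mathfrak g)$-modules. Such a module is *allowed* if the action factors through $L_k(\mathfrak g)$.

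Except in sections 3 and 4.4 we assume that $p,q$ are coprime positive integers and

$$\kappa=\frac pq,\qquad p\ge n\ \ (q\text{ odd}),\qquad p\ge 2n-1\ \ (q\text{ even}). \tag{2.5}$$

Then $k+n+1=(p+q)/q$, so $k$ is admissible for $\mathfrak s^{(1)}$. If $q$ is even and $n\ge2$, we call the level *subprincipal* and put $q'=q/2$. Otherwise we call it *principal* and put $q'=q$.

The $\mathfrak s$-weights of a highest weight module lie in one coset $C=\mu+\mathbb Z^n$, which we call its *class*. Let $\Delta_C$ be the set of real roots $\alpha$ of $\mathfrak s^{(1)}$ with $(k\Lambda_0+\mu,\alpha^\vee)\in\mathbb Z$. Let $\Pi_C$ be the simple roots of its positive part and $W_C$ its Weyl group. Define

$$\Gamma=\mathbb Z^n+\kappa\,\{s\in\mathbb Z^n:\ s_1\equiv\cdots\equiv s_n \bmod 2\}. \tag{2.6}$$

This set contains $q^n$ classes at a principal level and $2(q/2)^n$ classes at a subprincipal one.

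For $C=\mathbb Z^n-\kappa s\subset\Gamma$, put $u_i=\epsilon_i+\frac12s_i\delta$. Then

$$\Delta_C=\{\pm u_i\pm u_j+mq'\delta\ (i\ne j),\ \ \pm2u_i+mq\delta\ :\ m\in\mathbb Z\}.$$

Any two bases of $\Delta_C$ for which $\delta$ is positive are conjugate under $W_C$. After moving the $u_i$ by an element of $W_C$, we may therefore assume that $\Pi_C=\{\alpha_0,\dots,\alpha_n\}$ with

$$\alpha_i=u_i-u_{i+1}\ \ (0<i<n),\qquad \alpha_n=2u_n,\qquad
\alpha_0=\begin{cases}q\delta-2u_1&\text{(principal)},\\ q'\delta-u_1-u_2&\text{(subprincipal)}.\end{cases} \tag{2.7}$$

We fix such $u_i$ for each class, with $u_i=\epsilon_i$ for $C=\mathbb Z^n$. A label $\xi$ of class $C$ then has coordinates

$$a_i=2(\xi,u_i).$$

By (2.1) and (2.3), these lie in $\mathbb Z$ in the untwisted sector and in $\mathbb Z+\frac12$ in the twisted sector. We have $(\xi,\alpha_n^\vee)=a_n$. The inequalities $(\xi,\alpha_i^\vee)>0$ for $0\le i<n$ read

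$$a_1>\cdots>a_n,\qquad\begin{cases}a_1<p&\text{(principal)},\\ a_1+a_2<p&\text{(subprincipal)}.\end{cases} \tag{2.8}$$

### 2.4 Results that we quote

Let $D=e^\rho\prod_{\rm even}(1-e^{-\eta})^{{\rm mult}\,\eta}\prod_{\rm odd}(1+e^{-\eta})^{-1}$, with products over positive roots, and put $N_\xi=D\,\mathrm{ch}L(\xi)$. Let $D_{\mathfrak s}$ be the corresponding denominator of $\mathfrak s^{(1)}$.

**(A) Linkage** [16–18]. At non-critical level, the labels of the composition factors of $M(\xi)$, and the exponents in $N_\xi$, are reached from $\xi$ by chains of steps

$$\xi'\to\xi'-m\eta,\qquad 2(\xi',\eta)=m(\eta,\eta),\qquad m\in\mathbb Z_{>0}.$$

Here $\eta$ is a positive real root that is not twice a root. If $\eta$ is isotropic then $m=1$, and if it is odd and non-isotropic then $m$ is odd. The steps preserve $(\xi',\xi')$. For even $\eta$, the Shapovalov determinant on a weight space of $M(\xi)$ contains the factor $2(\xi,\eta)-m(\eta,\eta)$. Its exponent is the dimension of the same weight space of $M(\xi-m\eta)$.

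**(B) Kac–Wakimoto** [19]; see also [11] and [12, §1]. For $\mathfrak s^{(1)}$ or $\mathfrak g^{(2)}$, suppose that $(\xi,\delta)>0$ and that $(\xi,\alpha^\vee)>0$ for all $\alpha\in\Pi_C$. Then $N_\xi=\sum_{w\in W_C}\det(w)\,e^{w\xi}$. A module in category $\mathcal O$ whose irreducible subquotients are all of this kind is completely reducible.

**(C) Arakawa** [10]. An irreducible $\mathfrak s^{(1)}$-module of level $k$ with shifted highest weight $\nu$ is an $L_k(\mathfrak s)$-module if and only if $C\subset\Gamma$ and $(\nu,\alpha^\vee)>0$ for all $\alpha\in\Pi_C$. The condition $C\subset\Gamma$ is the coordinate form of the requirement that $\Delta_C$ be conjugate to the integral root system of the vacuum.

**(D) Kashiwara–Tanisaki** [20]. If such a module has $(\nu,\alpha^\vee)>0$ for one $\alpha\in\Pi_C$, then $D_{\mathfrak s}$ times its character changes sign under the reflection $s_\alpha$. This is their character formula combined with the identity $Q_{w,y}=Q_{w,sy}$, valid for $sw>w$, for inverse Kazhdan–Lusztig polynomials.

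## 3 Wakimoto realization of the twisted sector

In this section $n=1$, and $k\ne-1$ is arbitrary. Take free fields with

$$\beta(z)\gamma(w)\sim\frac{-1}{z-w},\qquad \psi^\dagger_\pm(z)\psi_\pm(w)\sim\frac1{z-w},$$

$$A(z)A(w)\sim\frac{2\kappa}{(z-w)^2},\qquad A'(z)A'(w)\sim\frac{-2\kappa}{(z-w)^2}.$$

After a sign change of $\psi_\pm$, the realization of [4, 5, 7] in the non-standard basis is

$$\begin{aligned}
&J_E=\beta,\qquad j_{e_\pm}=\psi^\dagger_\pm+\tfrac12\beta\psi_\mp,\\
&J_H=A+2\beta\gamma+\psi^\dagger_+\psi_++\psi^\dagger_-\psi_-,\qquad J_{H'}=A'+\psi^\dagger_+\psi_+-\psi^\dagger_-\psi_-,\\
&j_{f_\pm}=-\tfrac12(A\mp A')\psi_\pm-\gamma\psi^\dagger_\mp-\tfrac12\beta\gamma\psi_\pm-\tfrac12\psi_\pm\psi^\dagger_\mp\psi_\mp-(k+\tfrac12)\partial\psi_\pm .
\end{aligned} \tag{3.1}$$

The current $J_F$ is minus the residue of $j_{f_+}(z)j_{f_-}(w)$. The energy-momentum tensor is

$$T=-\beta\partial\gamma-\psi^\dagger_+\partial\psi_+-\psi^\dagger_-\partial\psi_-+\frac{A^2-A'^2}{4\kappa}.$$

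Exchanging the labels $\pm$ and sending $A'\to-A'$ induces $\sigma$ on (3.1). A twisted Fock space of the free fields is therefore a $\mathfrak g^{(2)}$-module, as in Szczesny's construction for Lie algebras [21]. Put

$$\psi=\psi_++\psi_-,\quad \psi^\dagger=\tfrac12(\psi^\dagger_++\psi^\dagger_-),\quad \psi'=\psi_+-\psi_-,\quad \psi'^\dagger=\tfrac12(\psi^\dagger_+-\psi^\dagger_-),$$

and give the primed fields modes in $\mathbb Z+\frac12$. Let $|\mu\rangle$ be killed by all positive modes and by $\beta_0$ and $\psi_0^\dagger$, and let $A_0|\mu\rangle=(\mu+\frac12)|\mu\rangle$. In this state

$$\langle\psi'^\dagger(z)\psi'(w)\rangle=\frac{\sqrt{w/z}}{z-w},\qquad \langle A'(z)A'(w)\rangle=-\kappa\,\frac{\sqrt{z/w}+\sqrt{w/z}}{(z-w)^2}.$$

Subtracting the poles shows that the primed fermions contribute $-\frac12$ to $H_0$ and $-\frac18$ to $L_0$, while $A'$ contributes $\frac1{16}$ to $L_0$. Hence $H_0|\mu\rangle=\mu|\mu\rangle$ and

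$$\Delta_\mu=\frac{(2\mu+1)^2}{16(k+1)}-\frac1{16}, \tag{3.2}$$

in agreement with (2.4).

The states of lowest dimension are all primary. They are

$$\gamma_0^{\,j}|\mu\rangle,\qquad \gamma_0^{\,j}\psi_0|\mu\rangle\qquad(j\ge0), \tag{3.3}$$

with $H_0$ eigenvalues $\mu-2j$ and $\mu-2j-1$. The odd raising generator $e_++e_-$ of $osp(1|2)$ acts on them as $2\partial_{\psi_0}-\frac12\psi_0\partial_{\gamma_0}$, whose kernel is spanned by $|\mu\rangle$. Thus $|\mu\rangle$ generates an irreducible $osp(1|2)$ multiplet. If $\mu=2J\in\mathbb Z_{\ge0}$, it consists of the $4J+1$ states in (3.3) with $H_0\ge-2J$. Otherwise it is all of (3.3).

So there is a twisted primary for every $\mu\in\mathbb C$, and its dimension vanishes only when $(2\mu+1)^2=k+1$. It remains to decide which ones are allowed.

## 4 Primary fields

### 4.1 Restriction to $sp(2n)^{(1)}$

Let $M$ be a subquotient of a Verma module of level $k$ in either sector, with class $C\subset\Gamma$. As an $\mathfrak s^{(1)}$-module it is a direct sum of modules in category $\mathcal O$. (In the untwisted case, split it by the $so(2)$ charge.) For $\alpha\in\Pi_C$, we call $M$ *$\alpha$-skew* if $D_{\mathfrak s}\,\mathrm{ch}M$ changes sign under $s_\alpha$.

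**Lemma 1.** *(a) $M$ is $\alpha$-skew if and only if the label $\nu$ of every $\mathfrak s^{(1)}$ composition factor satisfies $(\nu,\alpha^\vee)>0$. In particular the property passes to subquotients.*

*(b) $M$ is an $L_k(\mathfrak s)$-module if and only if it is $\alpha$-skew for every $\alpha\in\Pi_C$.*

*Proof.* The "if" part of (a) is (D). For the converse, subtract from $D_{\mathfrak s}\,\mathrm{ch}M$ the contributions of all factors with $(\nu,\alpha^\vee)>0$. The remainder is still skew, by (D). If it is nonzero, a maximal exponent $\nu$ in it is the label of a factor with $(\nu,\alpha^\vee)\le0$. Then $s_\alpha\nu$ is either equal to $\nu$ or larger, and both cases contradict skewness. Part (b) follows from (a), (B) and (C). ∎

To compare the two algebras, write

$$D_{\mathfrak s}\,\mathrm{ch}L(\xi)=\Theta N_\xi,\qquad 
\Theta=\frac{D_{\mathfrak s}}D=e^{\rho_{\mathfrak s}-\rho}\prod_{\eta>0\text{ odd}}(1+e^{-\eta})\prod_{m>0}(1-e^{-m\delta})^{-1}. \tag{4.1}$$

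Here $m$ runs over $\mathbb Z$ in the untwisted case and over $\mathbb Z+\frac12$ in the twisted case. Odd reflections do not change $\Theta$.

The series $\Theta$ is invariant under the Weyl group of $\mathfrak s^{(1)}$. Indeed, in the bases of (2.1) and (2.3), each simple reflection permutes the positive odd roots and fixes $\rho_{\mathfrak s}-\rho$, with two kinds of exception.

- In the untwisted case, the reflection in $2\epsilon_n$ makes $\epsilon_n\pm\zeta$ negative. Their factors combine with $e^{\epsilon_n}$ into the invariant $e^{\epsilon_n}+e^{-\epsilon_n}+e^\zeta+e^{-\zeta}$.
- In the twisted case, the reflection in $2\eta$, for $\eta=\epsilon_n$ or $\frac12\delta-\epsilon_1$, reverses $\eta$. Both $e^{\eta/2}(1+e^{-\eta})$ and $\rho_{\mathfrak s}-\rho-\eta/2$ are invariant.

We would like to cancel $\Theta$ in (4.1). For formal series this is not automatic, and the next lemma gives a condition under which it is legitimate.

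**Lemma 2.** *Let $L(\xi)$ be $\alpha$-skew. Suppose there is a real linear function $\ell$ on the span of the roots with $\ell(\delta)>0$ and $\ell(\alpha)=0$. Suppose also that $\ell(\eta)>0$ for every root $\eta$, not proportional to $\alpha$, that can occur in a chain (A) starting at $\xi$. Then $(\xi,\alpha^\vee)>0$.*

*Proof.* Call a series supported in a coset $\nu_0+Q$ of the root lattice *$\ell$-finite* if, for each $R$, only finitely many of its exponents satisfy $\ell(\nu-\nu_0)>-R$. The product of two nonzero $\ell$-finite series is nonzero, because their leading parts are Laurent polynomials.

Since $\ell(\delta)>0$, only finitely many positive roots have $\ell<R$. Hence $\Theta$ is $\ell$-finite.

Every exponent of $N_\xi$ has the form $\nu=\xi-\tau-j\alpha$, where $\tau$ is a sum of positive roots on which $\ell>0$. Only finitely many such $\tau$ have $\ell(\tau)<R$. For each of them, the equation $(\nu,\nu)=(\xi,\xi)$ leaves at most two values of $j$. So $N_\xi$ is $\ell$-finite, and so is $s_\alpha N_\xi$, because $\ell(\alpha)=0$.

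Skewness and (4.1) give $\Theta\,(N_\xi+s_\alpha N_\xi)=0$, and therefore $s_\alpha N_\xi=-N_\xi$. The highest term of $N_\xi$ is $e^\xi$. Thus $s_\alpha\xi$ is an exponent strictly below $\xi$, which means $(\xi,\alpha^\vee)>0$. ∎

In the other direction we use a Jantzen deformation.

**Lemma 3.** *In the untwisted sector, and in any basis $B(\omega_*)$, if $\alpha\in\Pi_C$ and $m=(\xi,\alpha^\vee)>0$, then $L(\xi)$ is $\alpha$-skew.*

*Proof.* Consider the hyperplane $(\xi',\alpha^\vee)=m$. No other positive root is proportional to $\alpha$. So, away from countably many smaller affine subspaces, $\xi'$ is non-critical and admits only the step $\xi'\to\xi'-m\alpha$, while $\xi'-m\alpha$ admits no step.

At such a point $M(\xi'-m\alpha)$ is irreducible, and it is the only possible composition factor of $M(\xi')$ besides $L(\xi')$. It does occur, since the determinant in (A) vanishes. It occurs only once, since the corank of a matrix is at most the order of vanishing of its determinant.

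Join $\xi$ to such a point by a line with coordinate $x$, where $x=0$ at $\xi$. Form the Verma module over $\mathbb C[x]$. The radical of its Shapovalov form is a submodule. In each weight space the radical is a direct summand whose rank is the generic corank. Dividing by it and setting $x=0$ gives a highest weight module $M'$ with

$$D_{\mathfrak s}\,\mathrm{ch}M'=\Theta\,(e^\xi-e^{s_\alpha\xi}).$$

This module is $\alpha$-skew, and by Lemma 1(a) so is its quotient $L(\xi)$. ∎

### 4.2 $osp(2|2n)^{(1)}$ primary fields

Define

$$\Omega_\xi=\{\omega\in\Omega:\ (\xi,\zeta+\omega)\in\tfrac12\mathbb Z\},$$

with $\frac12\mathbb Z$ replaced by $\mathbb Z$ when $n=1$. Scalar products of roots lie in the same group, so $\Omega_\xi$ is unchanged when a root is added to $\xi$. It therefore does not depend on the basis. It contains every $\omega$ for which $\pm(\zeta+\omega)$ can occur in a chain (A), or can change the label in (2.2).

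Let $C\subset\Gamma$. Since the $a_i$ are integers, either $\Omega_\xi$ is empty or, for some $t\in\frac12\mathbb Z$,

$$\Omega_\xi=\{\pm u_i+(t+mq')\delta:\ 1\le i\le n,\ m\in\mathbb Z\}.$$

In the second case we fix $t$, put $\omega_\pm=t\delta\pm u_n$, and call $B(\omega_-)$ the *adapted* basis. In the first case every basis is adapted. The adapted label is computed from any other by finitely many steps (2.2).

**Proposition.** *An irreducible highest weight $\mathfrak g^{(1)}$-module of level $k$ is an $L_k(\mathfrak s)$-module if and only if $C\subset\Gamma$ and its adapted label $\xi$ satisfies (2.8) together with*

$$a_n>0,\qquad\text{or}\qquad \Omega_\xi\neq\emptyset\ \text{ and }\ a_n=(\xi,\zeta+t\delta)=0. \tag{4.2}$$

*Proof.* The condition $C\subset\Gamma$ is necessary by (C), so assume it. Given $\alpha\in\Pi_C$, define $\ell$ on the span of $\Pi_C$ by

$$\ell(\alpha)=0,\qquad \ell(\alpha')=1\quad(\alpha'\in\Pi_C,\ \alpha'\ne\alpha). \tag{4.3}$$

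Then $\ell(\delta)>0$, and $\ell$ is positive on all positive roots of $\Delta_C$ other than $\alpha$. The even roots occurring in chains lie in $\Delta_C$. If $\Omega_\xi$ is empty, no odd roots occur, and the claim follows from Lemmas 1–3 with $\ell(\zeta)=0$.

Now let $\Omega_\xi\ne\emptyset$. Write $\omega\succeq\omega'$ if $\omega-\omega'\in\mathbb Z_{\ge0}\Pi_C$; this implies $\omega\ge\omega'$. We claim that

$$\text{every }\omega\in\Omega_\xi\text{ satisfies }\ \omega\succeq\omega_+\ \text{ or }\ \omega\preceq\omega_-. \tag{4.4}$$

Take $\omega=u_i+t\delta$, or $\omega=\pm u_i+(t+mq')\delta$ with $m\ge1$. Then $\omega-\omega_+$ is zero, a positive root of $\Delta_C$, a positive multiple of $q'\delta$, or $mq'\delta-2u_n$. The last is a positive root at a principal level. At a subprincipal level it equals $(mq'\delta-u_1-u_n)+(u_1-u_n)$. So $\omega\succeq\omega_+$ in all these cases. The remaining elements are obtained by $\omega\mapsto2t\delta-\omega$, which proves (4.4).

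Let $\xi^+$ be the label in $B(\omega_+)$. By (4.4), no element of $\Omega_\xi$ lies strictly between $\omega_-$ and $\omega_+$. Hence $\xi^+=\xi+\zeta+\omega_+$ if $(\xi,\zeta+\omega_+)=0$, and $\xi^+=\xi$ otherwise. Since $(\omega_+,\alpha_n^\vee)=1$, conditions (2.8) and (4.2) are equivalent to

$$(\xi,\alpha_i^\vee)>0\quad(0\le i<n),\qquad(\xi^+,\alpha_n^\vee)>0. \tag{4.5}$$

These inequalities are sufficient by Lemmas 3 and 1(b).

For necessity, the module is $\alpha$-skew for each $\alpha\in\Pi_C$, by Lemma 1(b). Take $\omega_*=\omega_-$ if $\alpha\neq\alpha_n$, and $\omega_*=\omega_+$ if $\alpha=\alpha_n$. Work in $B(\omega_*)$, and extend (4.3) by $\ell(\zeta)=-\ell(\omega_*)-\frac12$. Let $\omega\in\Omega_\xi$.

- If $\omega\le\omega_*$, then $\omega\preceq\omega_*$ by (4.4), so $\ell(-\zeta-\omega)\ge\frac12$.
- If $\omega>\omega_*$, then $\omega-\omega_*$ lies in $\mathbb Z_{\ge0}\Pi_C$ and is not a multiple of $\alpha$. For $\omega_*=\omega_-$ this is because it involves $\alpha_n$. For $\omega_*=\omega_+$ it is because $\omega_++j\alpha_n\notin\Omega$ when $j>0$. So $\ell(\zeta+\omega)\ge\frac12$.

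Lemma 2 now applies and gives (4.5). ∎

**Theorem 1.** *Let $k$ satisfy (2.5).*

*(a) The maximal ideal of $V^k(\mathfrak g)$ is generated by the maximal ideal $I_{\mathfrak s}$ of $V^k(\mathfrak s)$. Hence a twisted or untwisted module is allowed if and only if it is an $L_k(\mathfrak s)$-module.*

*(b) The allowed irreducible highest weight $\mathfrak g^{(1)}$-modules are exactly those with $C\subset\Gamma$ whose adapted label satisfies (2.8) and (4.2).*

*Proof.* The vacuum label is $\xi_0=k\Lambda_0+\rho$. It has $u_i=\epsilon_i$ and $t=0$, so the reference basis is adapted. Its coordinates are $a=(n-1,\dots,1,0)$, and $(\xi_0,\zeta)=0$. Thus (4.2) holds. Condition (2.8) reads $p>n-1$ or $p>2n-3$, which is (2.5) because $p$ is odd when $q$ is even.

By the Proposition, $L_k(\mathfrak g)$ is an $L_k(\mathfrak s)$-module. So the quotient $\widetilde V$ of $V^k(\mathfrak g)$ by the ideal generated by $I_{\mathfrak s}$ is nonzero.

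Suppose that $\widetilde V$ is not simple. Then it contains a singular vector of positive conformal dimension. Let $\xi$ be its label, with coordinates $a_i$. The module $L(\xi)$ is an $L_k(\mathfrak s)$-module and $\Omega_\xi=\Omega_{\xi_0}$. The Proposition therefore gives $(\xi,\alpha_i)>0$ for $i<n$, and $a_n\ge0$. Moreover $L(\xi)$ is a composition factor of $M(\xi_0)$. By (A) and (4.4),

$$\xi_0-\xi=\sum_{i=0}^{n-1}m_i\alpha_i+m_+(\epsilon_n+\zeta)+m_-(\epsilon_n-\zeta),\qquad m_i,\ m_\pm\ge0 .$$

Now apply the usual Casimir argument. Since $(\xi,\xi)=(\xi_0,\xi_0)$,

$$0=(\xi_0+\xi,\xi_0-\xi)=\sum_{i=0}^{n-1}m_i\,(\xi_0+\xi,\alpha_i)+\tfrac12(m_++m_-)\,a_n+\tfrac12(m_+-m_-)^2 .$$

Every term is non-negative and $(\xi_0+\xi,\alpha_0)>0$, so $m_0=0$. The singular vector then has dimension zero, a contradiction. Hence $\widetilde V=L_k(\mathfrak g)$.

The elements of $I_{\mathfrak s}$ are fixed by $\sigma$. If their vertex operators vanish on a twisted or untwisted module, so do those of the ideal they generate. This proves (a), and (b) follows from the Proposition. ∎

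The bound (2.5) is sharp in the following sense. The proof of the Proposition uses only that $\kappa>0$ and that $k$ is admissible for $\mathfrak s^{(1)}$. At any such level violating (2.5), the vacuum fails (2.8). Then $L_k(\mathfrak g)$ is not an $L_k(\mathfrak s)$-module, and (a) is false.

### 4.3 $osp(2|2n)^{(2)}$ primary fields

**Theorem 2.** *Let $k$ satisfy (2.5).*

*(a) The irreducible twisted module $L(\xi)$ is allowed if and only if $C\subset\Gamma$ and its coordinates $a_i\in\mathbb Z+\frac12$ satisfy (2.8) and $a_n>0$. Its primaries have dimension (2.4), and*

$$\mathrm{ch}L(\xi)=D^{-1}\sum_{w\in W_C}\det(w)\,e^{w\xi}. \tag{4.6}$$

*(b) The number of these modules is*

$$q^n\binom pn\quad\text{(principal)},\qquad 2\Big(\frac q2\Big)^{n}\left[\binom{(p+1)/2}{n}+\binom{(p-1)/2}{n}\right]\quad\text{(subprincipal)}.$$

*(c) Every allowed twisted module in category $\mathcal O$ is a direct sum of them.*

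*Proof.* By Theorem 1(a), we must decide when $L(\xi)$ is an $L_k(\mathfrak s)$-module. By (C) this requires $C\subset\Gamma$. The stated inequalities say that $(\xi,\alpha^\vee)>0$ for all $\alpha\in\Pi_C$.

If they hold, (B) gives (4.6). Since $\Theta$ is invariant, $\Theta N_\xi$ is skew under every $s_\alpha$, and Lemma 1(b) shows that $L(\xi)$ is allowed.

Conversely, let $L(\xi)$ be allowed. A step (A) along an odd root $\eta$ requires $(\xi',(2\eta)^\vee)\in\mathbb Z+\frac12$. By (2.3) this means $2\eta\in\Delta_C$. A step along a short even root requires that root to lie in $\Delta_C$. So every root occurring in a chain is a positive multiple of a positive root of $\Delta_C$. For each $\alpha\in\Pi_C$ the function (4.3) then satisfies the hypothesis of Lemma 2, and $(\xi,\alpha^\vee)>0$. This proves (a).

For (b), as $\mu$ runs through one class, $a$ runs once through $(\mathbb Z+\frac12)^n$. At a principal level we choose $n$ of the $p$ half-odd integers between $0$ and $p$. At a subprincipal level $p$ is odd, and there are $\binom{(p+1)/2}{n}$ solutions with $a_1\le p/2$. The map $a_1\mapsto p-a_1$ matches the solutions with $a_1>p/2$ to the $\binom{(p-1)/2}{n}$ solutions with $a_1<p/2$. Multiplying by the number of classes in $\Gamma$ gives (b).

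For (c), subquotients of an allowed module are allowed, so (a) and (B) apply. ∎

The finite-dimensional multiplets have class $\mathbb Z^n$. They are given by integers $\mu_1\ge\cdots\ge\mu_n\ge0$, with $\mu_1\le p-n$ at a principal level and $\mu_1+\mu_2\le p-2n+1$ at a subprincipal one.

As a check, take $k=-\frac12$, so that $p=2n-1$ and $q=2$. The theorem gives two modules, with $\mu=0$ and $\mu=(-\frac12,\dots,-\frac12)$. Their dimensions are $\frac1{16}$ and $\frac1{16}-\frac n8$. At this level the currents are bilinear in $n$ pairs of symplectic bosons and two Majorana fermions. The two modules arise by giving Ramond boundary conditions to one fermion alone, or to one fermion and all the bosons, and the dimensions agree.

Multiplets without a highest weight reduce to the cases above, by the argument used for Lie algebras in [10].

**Corollary.** *Let $U$ be any irreducible multiplet of primaries, over $\mathfrak g_0$ in the twisted sector or over $\mathfrak g$ in the untwisted one. Then $U$ is allowed if and only if it has the same annihilator in the enveloping algebra as an allowed highest weight multiplet.*

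*Proof.* The irreducible positive energy module with top level $U$ is allowed exactly when the zero modes of the maximal ideal kill $U$ [22]. These zero modes act through elements of the enveloping algebra that do not depend on $U$. So the property depends only on the annihilator. By Musson's theorem [23], that annihilator is also the annihilator of an irreducible highest weight module. ∎

### 4.4 $osp(2|2)^{(2)}$ primary fields at every level

For $n=1$, condition (2.5) holds whenever $k+1$ is a positive rational number. This makes the answer complete.

**Theorem 3.** *Let $n=1$ and $k\ne-1$. If $k+1$ is not a positive rational number, all twisted primaries are allowed. If $k+1=p/q$ with $p,q$ coprime positive integers, then exactly $pq$ of the highest weight multiplets of section 3 are allowed. They have*

$$\mu_{r,s}=r-s\,\frac pq,\qquad \Delta_{r,s}=\frac{\big((2r+1)q-2sp\big)^2}{16pq}-\frac1{16},\qquad 0\le r<p,\quad 0\le s<q. \tag{4.7}$$

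*Those with $s=0$ are finite-dimensional, with $2r+1$ components. An arbitrary infinite-dimensional irreducible $osp(1|2)$ multiplet is allowed if and only if its Casimir eigenvalue is that of some $\mu_{r,s}$ with $s\ge1$.*

*Proof.* In the first case $V^k(\mathfrak g)$ is simple [18].

In the second case the classes in $\Gamma$ are $\mathbb Z-s\kappa$ with $0\le s<q$. The choice $u_1=\epsilon_1+\frac s2\delta$ makes both roots in (2.7) positive, and gives $a_1=\mu+\frac12+s\kappa$. Theorem 2 requires $a_1=r+\frac12$ with $0\le r<p$. Together with (3.2), this is (4.7).

An infinite-dimensional irreducible multiplet shares its annihilator with a highest weight multiplet having $\mu\notin\mathbb Z_{\ge0}$. Its Casimir eigenvalue determines $\mu$ up to $\mu\mapsto-1-\mu$. The weights $\mu_{r,s}$ with $s\ge1$ are permuted by this map, since $-1-\mu_{r,s}=\mu_{p-1-r,\,q-s}$. The last claim now follows from the Corollary. ∎

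Put $X^\pm_m=\pm(r+\frac12)+2pm-s\kappa$. Then (4.6) becomes

$$\mathrm{Tr}\,x^{L_0}y^{H_0}=\frac{\displaystyle\sum_{m\in\mathbb Z}\sum_\pm\ \pm\, y^{X_m^\pm-\frac12}\,x^{(X_m^\pm)^2/4\kappa-\frac1{16}}}{\displaystyle\prod_{j\ge1}(1-x^{j/2})(1-yx^{j/2})(1-y^{-1}x^{(j-1)/2})}.$$

At $k=0$ this equals $1$ by the Jacobi triple product identity, as it must. At $k=1$ there are two twisted multiplets: a singlet of dimension $-\frac1{32}$ and a triplet of dimension $\frac7{32}$.

## 5 Conclusions

We have classified the allowed primary fields of $osp(2|2n)^{(1)}_k$ and $osp(2|2n)^{(2)}_k$ for all $n$ and all levels (2.5). The twisted sector satisfies the full analogue of Arakawa's theorem: it has finitely many irreducible highest weight modules, and its category $\mathcal O$ is semisimple. In the untwisted sector, the description of the null ideal and of the highest weight modules now includes even denominators. For $osp(2|2)^{(2)}_k$ the classification holds at every non-critical level, and the highest weight primaries are the free field states (3.3), with dimensions (3.2).

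We have not treated the critical level or, for $n\ge2$, the positive rational values of $\kappa$ outside (2.5). The alternating sum in (4.6) suggests that screening charges give a resolution by twisted Fock spaces. We have not constructed it.
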